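\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\FF}{\mathbb F}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

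\begin{document}

\title[Veronese rigidity beyond special holonomy]
{Normal Curvature and Veronese Rigidity beyond Special Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ immerse a closed manifold $\Sigma^m$ in a Euclidean unit ball, with
induced metric $g$ and maximal normal curvature $\kappa(F)$. For
$1\le p\le m/2$ we prove
\[
 \kappa(F)\ge\sqrt{\frac{2m}{m+p}}
\]
whenever $\Sigma$ is not $p$-connected and $g$ is Einstein or a Ricci soliton.
The same bound holds if a metric conformal to $g$ carries a harmonic $p$-form
from a class that includes the Hermitian, quaternionic and $\mathrm{Spin}(9)$
fundamental forms. Equality characterizes the real, complex, quaternionic and
octonionic Veronese embeddings. This contains the rigidity theorem of Chow and
Wan. We also prove $\kappa(F)^2\ge 2n/(n+1)$, with rigidity, for manifolds of
Lusternik--Schnirelmann category at least $n$ under only a diameter bound. In
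particular, every Veronese embedding is a strict local minimizer of $\kappa$,
modulo congruence, among all immersions in the $C^1$ topology.
\end{abstract}
\maketitle
\tableofcontents

%============================================================
\section{Introduction}
%============================================================

Gromov \cite{Gromov} asked how much a closed manifold has to bend in order to
fit in a Euclidean ball. Throughout, $\Sigma^m$ is closed and connected,
$m\ge2$, and
\[
 F:\Sigma^m\looparrowright\overline B^N(1)\subset\RR^N
\]
is a smooth immersion of arbitrary codimension. We denote the induced metric by
$g$ and the second fundamental form by $A$, and we put $H=\tr A$ and
$F=F^T+F^\perp$. The quantity to be minimized is
\[
 \kappa(F)=\max_{|v|_g=1}|A(v,v)| .
\]

The Veronese embedding of a projective space $\FF P^n$ has
\[
 \kappa=\kappa_n:=\sqrt{\frac{2n}{n+1}} .
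\]
Petrunin \cite{PetruninVeronese} proved that it is optimal for the four
projective planes, and asked whether this persists for larger $n$. Optimal
values have also been found for tori \cite{PetruninTori}, for $S^n\times S^1$
\cite{ChodoshLi}, and for $\RR P^3$ \cite{ChowWan3}. The work closest to ours is
that of Chow and Wan \cite{ChowWan}. They prove $\kappa(F)\ge\kappa_n$, with
Veronese rigidity, when $g$ is almost Hermitian of dimension $2n$, or almost
quaternion-Hermitian of dimension $4n$, with harmonic fundamental form. This is a
strong condition on $g$. In the quaternionic case with $n\ge3$ it forces the
holonomy into $Sp(n)Sp(1)$ \cite{Swann}.

We obtain the sharp bound and its rigidity in three further settings. For
Einstein metrics no structure form is needed, and one nonzero homotopy group is
enough. When a harmonic structure form is present, the immersion need only be
conformal. Finally, for a set of metrics that contains an explicit
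$C^0$-neighborhood of the projective metric, neither a form nor an intrinsic
curvature condition is needed.

\begin{definition}\label{def:main}\
\begin{enumerate}[label=(\roman*)]
\item The metric $g$ is a \emph{Ricci soliton} if
$\Ric+\frac12\mathcal L_Xg=\lambda g$ for a vector field $X$ and a constant
$\lambda$. Einstein metrics are the case $X=0$.

\item A $p$-form $\Psi$ on $\RR^m$ is \emph{eutactic} if it has comass one and
there is a probability measure $\mu$ on the oriented $p$-planes $P$ with
$\Psi(\xi_P)=1$ such that
\[
 \int\xi_P\,d\mu=\frac{\Psi}{|\Psi|^2},
 \qquad
 \int\Pi_P\,d\mu=\frac pm\Id .
\]
Here $\xi_P$ is the unit $p$-vector of $P$, $\Pi_P$ is the orthogonal projection
onto $P$, and $p$-vectors are identified with $p$-forms. A form on a Riemannian
manifold is eutactic if at each point it is isometric to one fixed eutactic form.

\item The category $\cat\Sigma$ is the least $k$ such that $\Sigma$ is covered by
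$k+1$ open sets that are contractible in $\Sigma$.
\end{enumerate}
\end{definition}

Up to a constant factor, the fundamental forms of $U(n)$-, $Sp(n)Sp(1)$- and
$\mathrm{Spin}(9)$-structures are eutactic; see Lemma~\ref{lem:examples}. By a
\emph{Veronese embedding} we mean one of the maps \eqref{eq:veronese}, up to a
diffeomorphism of the source and a linear isometric inclusion into $\RR^N$.

\begin{theorem}\label{thm:main}
Let $1\le p\le m/2$, and assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ is not $p$-connected, and $g$ is a Ricci soliton.
\item $p\ge2$, and some metric $u^2g$, with $u>0$ smooth, carries a harmonic
eutactic $p$-form.
\end{enumerate}
Then
\[
 \kappa(F)\ge\sqrt{\frac{2m}{m+p}} .
\]
Equality holds if and only if $F$ is the Veronese embedding of $\FF P^{m/p}$,
where $\dim_\RR\FF=p\in\{1,2,4,8\}$. In case \textup{(ii)}, equality also forces
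$u$ to be constant and the form to be parallel.
\end{theorem}

The theorem of \cite{ChowWan} is case (ii) with $u\equiv1$ and the Hermitian or
quaternionic form. Quaternionic-K\"ahler metrics are Einstein, so they also fall
under case (i).

\begin{theorem}\label{thm:category}
Suppose that $\cat\Sigma\ge n\ge2$. Assume that $g$ is a Ricci soliton, or that
\begin{equation}\label{eq:diameter}
 \diam(\Sigma,g)\le\frac1{\kappa_n}\Bigl(\pi+\frac1{\sqrt{n+1}}\Bigr).
\end{equation}
Then $\kappa(F)\ge\kappa_n$, with equality if and only if $F$ is the Veronese
embedding of $\RR P^n$, $\CC P^n$, $\HH P^n$ or, for $n=2$, $\OO P^2$.
\end{theorem}

The Veronese metric has diameter $\pi/\kappa_n$, so it satisfies
\eqref{eq:diameter} strictly.

\begin{remark}[The hypotheses]
Chodosh and Li \cite{ChodoshLi} immerse $S^{m-1}\times S^1$ with a product metric
and $\kappa^2=3/2$. Hence for $m\ge4$ the soliton condition in
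Theorem~\ref{thm:main}(i) cannot be dropped, or even replaced by $\nabla\Ric=0$.
For even $m$ this metric is locally conformally K\"ahler, so for $m\ge8$ the
conformal factor in (ii) must be globally defined. On the other hand, we expect
Theorem~\ref{thm:category} to hold with no assumption on $g$. We do not prove
this, and Petrunin's question for arbitrary immersions of $\HH P^n$ is not
settled here.
\end{remark}

\begin{remark}[The octonionic plane]
The case $(m,p)=(16,8)$ of Theorem~\ref{thm:main}(ii) is the $\mathrm{Spin}(9)$
statement anticipated in \cite{ChowWan}, and Proposition~\ref{prop:algebra}
supplies the pointwise estimate left open there. In this one case the bound can
also be read off from Petrunin's sphere theorem, because $b_8(\Sigma)\ne0$.
\end{remark}

\begin{corollary}\label{cor:main}
Let $n\ge2$.
\begin{enumerate}[label=(\roman*)]
\item Let $g_0$ be the Veronese metric on $\FF P^n$. The Veronese embedding is the
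only minimizer of $\kappa$ among immersions of $\FF P^n$ into unit balls for which
$g$ is Einstein, or is conformal to $g_0$, or satisfies
\[
 g\le\Bigl(1+\frac1{\pi\sqrt{n+1}}\Bigr)^2g_0 .
\]
In particular, it is the only minimizer in a $C^1$-neighborhood of itself.
\item If $(\Sigma^{4n},g)$ is quaternionic-K\"ahler and $\kappa(F)^2<4n/(2n+1)$,
then $(\Sigma,g)$ is homothetic to $\HH P^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\cat\FF P^n=n$, the first and third cases of (i) follow from
Theorem~\ref{thm:category}. The conformal case follows from
Theorem~\ref{thm:main}(ii) if $\FF\ne\RR$. The real case is
Proposition~\ref{prop:real}.

In (ii) the metric is Einstein, and its scalar curvature is positive by
\eqref{eq:scalar}. Theorem~\ref{thm:main}(i) with $p=2$ gives $\pi_2(\Sigma)=0$.
By LeBrun and Salamon \cite{LeBrunSalamon}, a closed quaternionic-K\"ahler
manifold with positive scalar curvature and $\pi_2=0$ is homothetic to $\HH P^n$.
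\end{proof}

\subsection{The mechanism of the estimates}
Petrunin's form of the Gauss equation \cite{PetruninTori} bounds the mean scalar
curvature from below in terms of $\kappa(F)$. In case (i) of
Theorem~\ref{thm:main}, topology provides a closed geodesic of index at most
$p-1$, which has length at least $2\pi/\kappa(F)$. Along it, $m-p$ directions
have average curvature at most $\kappa(F)^2/4$, and the other $p-1$ have
curvature at most $\kappa(F)^2$. These are exactly the multiplicities of
$\FF P^n$, which is why the resulting bound is sharp. For $p=1$, the same
ingredients appear in dimension three in \cite{ChowWan3}.

In case (ii) we use the Bochner--Gauss formula, following \cite{ChowWan}. We
replace their decomposition into irreducible modules by a second derivative test
at a plane that is calibrated in the sense of \cite{HarveyLawson}. This bounds
the Bochner term by the trace form of Lawson and Simons \cite{LawsonSimons}, for
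all the structures at once.

For Theorem~\ref{thm:category} we find $n+1$ points at mutual distance exactly
$\pi/\kappa_n$. This extends the triangle argument of \cite{PetruninVeronese}.
The new step is Lemma~\ref{lem:contact}, which uses the category to place a point
on many distance spheres simultaneously.

\subsection{Rigidity from minimizing cycles}
Equality in Theorem~\ref{thm:main} makes $F$ minimal in the unit sphere, with
$|A(v,v)|$ constant. In case (i) there is no parallel form to work with. We show
instead that the gradient flows of linear functions preserve a family of tangent
planes of minimizing $p$-cycles. On these planes the shape operators have the
Veronese spectrum, and there are enough of them to force $\nabla A=0$. The trace
form was applied to the Veronese models by Ohnita \cite{Ohnita}, and was related
to stochastic flows by Elworthy and Rosenberg \cite{ElworthyRosenberg}.

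\subsection{Organization}
Section~\ref{sec:models} recalls the models, and Section~\ref{sec:algebra}
contains the pointwise algebra. The estimate and the rigidity in
Theorem~\ref{thm:main} are proved in Sections~\ref{sec:estimate}
and~\ref{sec:rigidity}. Theorem~\ref{thm:category} is proved in
Section~\ref{sec:category}.

%============================================================
\section{The projective models in the Euclidean ball}\label{sec:models}
%============================================================

Let $\FF\in\{\RR,\CC,\HH,\OO\}$, $p=\dim_\RR\FF$ and $n\ge2$, with $n=2$ if
$\FF=\OO$. Give the Hermitian $(n+1)\times(n+1)$ matrices over $\FF$ the inner
product $\Re\tr(C_1C_2)$. Identify $\FF P^n$ with the set of idempotents $E$ of
trace one, and put
\begin{equation}\label{eq:veronese}
 \Phi_\FF(E)=\sqrt{\frac{n+1}{n}}\Bigl(E-\frac1{n+1}I_{n+1}\Bigr).
\end{equation}
This is an equivariant embedding into the unit sphere, with barycenter $0$; see
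\cite[\S2]{Sakamoto}. Up to symmetry, every geodesic is
\[
 E(t)=\frac12\begin{pmatrix}1+\cos t&\sin t\\ \sin t&1-\cos t\end{pmatrix}\oplus0 .
\]
Its image is a circle of radius $1/\kappa_n$. Thus the diameter is $\pi/\kappa_n$
and, with $m=np$,
\[
 \kappa(\Phi_\FF)^2=\frac{2n}{n+1}=\frac{2m}{m+p}.
\]
The space $\FF P^n$ is Einstein and has category $n$, and its first nonzero
homotopy group is $\pi_p$. For $p\ge2$ it has a parallel eutactic $p$-form, by
Lemma~\ref{lem:examples}. So the models attain equality in both theorems.

We shall recognize them by the following classification.

\begin{theorem}[Little \cite{Little}, Sakamoto \cite{Sakamoto}]\label{thm:planar}
Suppose that an isometric immersion of a closed connected manifold of dimension at
least two into Euclidean space maps all geodesics to circles. Then, up to a
similarity, it is a round sphere, a Veronese embedding, or the composition of
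$\Phi_\RR$ with the covering $S^k\to\RR P^k$.
\end{theorem}

\begin{lemma}\label{lem:recognition}
Suppose that $\Sigma$ is not a sphere and that $F$ maps every geodesic to a circle
of curvature $\kappa$. Then $\Sigma$ is some $\FF P^k$, and $\kappa\ge\kappa_k$.
If $\kappa=\kappa_k$, then $F$ is a Veronese embedding.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:planar}, $F=b+(\kappa_k/\kappa)\Phi$ for a Veronese embedding
$\Phi$ and a vector $b$. The mean of $|F|^2$ is $|b|^2+\kappa_k^2/\kappa^2$, and
it is at most $1$.
\end{proof}

%============================================================
\section{The Bochner algebra of eutactic forms}\label{sec:algebra}
%============================================================

In this section $A$ is a symmetric bilinear map from $\RR^m$ to a Euclidean space,
with scalar components $A_\alpha$ and trace $H$, and $|A(v,v)|\le\kappa|v|^2$.
The fourth moments of the normalized measure on $S^{m-1}$ give
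\begin{equation}\label{eq:moment}
 |H|^2+2|A|^2=m(m+2)\int_{S^{m-1}}|A(v,v)|^2\,dv\le m(m+2)\kappa^2 .
\end{equation}
Equality holds only if $|A(v,v)|=\kappa$ for all unit $v$.

Let $P$ be a $p$-plane, and choose an orthonormal basis $e_1,\dots,e_m$ whose
first $p$ vectors span $P$. Let $A_P$ be the restriction of $A$ to $P\times P$,
with trace $H_P$ and trace-free part $A_P^\circ$. The Lawson--Simons form is
\begin{align}
 \sigma(P)&=2\sum_{i\le p<j}|A(e_i,e_j)|^2+|H_P|^2-\inner{H_P}{H}
 \label{eq:sigma}\\
 &=\sum_{i\le p}\Bigl(2\sum_{j\le m}|A(e_i,e_j)|^2-\inner{A(e_i,e_i)}{H}\Bigr)
 +\frac{p-2}{p}|H_P|^2-2|A_P^\circ|^2 .
 \label{eq:sigma2}
\end{align}
For a symmetric endomorphism $S$, let $S^{[p]}$ be the induced derivation of
$p$-forms. As in \cite{ChowWan}, set $q_S=(\tr S)S^{[p]}-(S^{[p]})^2$.

\begin{lemma}\label{lem:examples}
Let a compact group $G\subset O(m)$ act irreducibly on $\RR^m$, and suppose that
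the $G$-invariant $p$-forms are the multiples of one form $\Psi$ of comass one.
Then $\Psi$ is eutactic. This applies to $U(n)$, $Sp(n)Sp(1)$ and
$\mathrm{Spin}(9)$, with $p=2$, $4$ and $8$ respectively.
\end{lemma}

\begin{proof}
Choose $P$ with $\Psi(\xi_P)=1$, and let $\mu$ be the invariant probability
measure on its orbit. Then $\int\xi_P\,d\mu$ is an invariant $p$-vector on which
$\Psi$ equals $1$. Likewise $\int\Pi_P\,d\mu$ is an invariant symmetric
endomorphism of trace $p$. This gives both identities. The three groups act as
the isotropy groups of the symmetric spaces $\FF P^n$, so their invariant
$p$-forms are identified with $H^p(\FF P^n;\RR)=\RR$.
\end{proof}

\begin{lemma}\label{lem:calibrated}
If $\Psi$ has comass one and $\Psi(\xi_P)=1$, then
\[
 -\sum_\alpha(q_{A_\alpha}\Psi)(\xi_P)\le\sigma(P).
\]
\end{lemma}

\begin{proof}
For symmetric $S$, put $\xi(t)=e^{tS}e_1\wedge\dots\wedge e^{tS}e_p$ and
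$s=\sum_{i\le p}S_{ii}$. Expanding the Gram determinant gives
\[
 \log|\xi(t)|=ts+t^2\sum_{i\le p<j}S_{ij}^2+O(t^3).
\]
The function $|\xi(t)|-\Psi(\xi(t))$ is nonnegative and vanishes at $t=0$. Its
first two derivatives there yield
\[
 (S^{[p]}\Psi)(\xi_P)=s,
 \qquad
 \bigl((S^{[p]})^2\Psi\bigr)(\xi_P)\le s^2+2\sum_{i\le p<j}S_{ij}^2 .
\]
Take $S=A_\alpha$, sum over $\alpha$, and compare with \eqref{eq:sigma}.
\end{proof}

\begin{proposition}[Eutactic Bochner algebra]\label{prop:algebra}
If $\Psi$ is a eutactic $p$-form and $p\ge2$, then
\[
 -\frac{\inner{\sum_\alpha q_{A_\alpha}\Psi}{\Psi}}{|\Psi|^2}
 \le p(m+p)\kappa^2-\frac{2p}{m}|H|^2 .
\]
If equality holds, then $|A(v,v)|=\kappa$ for all unit $v$.
\end{proposition}

\begin{proof}
By the first eutactic identity and Lemma~\ref{lem:calibrated}, the left side is at
most $\int\sigma\,d\mu$. The first sum in \eqref{eq:sigma2} is linear in $\Pi_P$,
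and $|H_P|\le p\kappa$. The second eutactic identity and \eqref{eq:moment}
therefore give
\begin{align*}
 \int\sigma\,d\mu
 &\le\frac pm\bigl(2|A|^2-|H|^2\bigr)+p(p-2)\kappa^2\\
 &\le p(m+2)\kappa^2-\frac{2p}m|H|^2+p(p-2)\kappa^2 .
\end{align*}
Equality requires equality in \eqref{eq:moment}.
\end{proof}

%============================================================
\section{Proof of the estimate in Theorem \ref{thm:main}}\label{sec:estimate}
%============================================================

Write $\kappa=\kappa(F)$ and $k=\sqrt{2m/(m+p)}$. We assume $\kappa\le k$
throughout this section, and show that $\kappa=k$. Integrals are taken with
respect to the volume of $g$.

\subsection{A weighted Minkowski inequality}

\begin{lemma}\label{lem:minkowski}
For every smooth $u>0$,
\[
 \int_\Sigma u^m\Bigl(\frac{|H|^2}{m^2}+\frac{m-p}{2m}|\nabla\log u|^2\Bigr)
 \ge\int_\Sigma u^m .
\]
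Equality implies that $|F|\equiv1$, $H=-mF$, and $u$ is constant.
\end{lemma}

\begin{proof}
We first prove a weak form of the angle estimates of
\cite{PetruninTori,ChodoshLi}. Put $y=1-|F|^2\ge0$. Along a unit-speed geodesic
$\gamma$ we have $y''=-2-2\inner{F}{A(\gamma',\gamma')}\le2(k-1)$. Hence
$y(0)+ty'(0)+(k-1)t^2\ge0$ for all $t\in\RR$. Since $y'=-2\inner F{\gamma'}$, the
discriminant gives
\begin{equation}\label{eq:angle}
 |F^T|^2\le(k-1)y .
\end{equation}
Let $c=2m/(m-p)$, so that $c-1=1/(k^2-1)$. By \eqref{eq:angle},
\begin{equation}\label{eq:angle2}
 1-|F^\perp|^2-c|F^T|^2=y-(c-1)|F^T|^2\ge\frac{k}{k+1}\,y .
\end{equation}

Put $h=H/m$ and $Y=\nabla\log u$. Then
$\dv(u^mF^T)=mu^m(1+\inner h{F^\perp}+\inner Y{F^T})$ has integral zero.
Consequently
\begin{multline*}
 \int_\Sigma u^m\bigl(|h|^2+c^{-1}|Y|^2-1\bigr)\\
 =\int_\Sigma u^m\Bigl(|h+F^\perp|^2+c^{-1}|Y+cF^T|^2
 +1-|F^\perp|^2-c|F^T|^2\Bigr).
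\end{multline*}
Both assertions follow from \eqref{eq:angle2}.
\end{proof}

The scalar curvature of $g$ is $s=|H|^2-|A|^2$. By \eqref{eq:moment},
\begin{equation}\label{eq:pointscalar}
 s\ge\frac32|H|^2-\frac{m(m+2)}2\kappa^2 .
\end{equation}
Lemma~\ref{lem:minkowski} with $u\equiv1$ now shows that its mean $\bar s$
satisfies
\begin{equation}\label{eq:scalar}
 \frac{\bar s}{m}\ge\frac{3m-(m+2)\kappa^2}{2}.
\end{equation}
Equality in \eqref{eq:scalar} implies
\begin{equation}\label{eq:equality}
 |F|\equiv1,\qquad H=-mF,\qquad |A(v,v)|=\kappa|v|^2\quad\text{for all }v\in T\Sigma .
\end{equation}

\subsection{Ricci solitons}
We use two standard consequences of the curvature bound. The Gauss equation gives
$\sec\le\kappa^2$. By Fenchel's theorem, every nonconstant closed geodesic has
length at least $2\pi/\kappa$.

\begin{proposition}\label{prop:ricci}
If $\Sigma$ is not $p$-connected and $\Ric+\frac12\mathcal L_Xg\ge\lambda g$, then
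\[
 \lambda\le\frac{m+3p-4}{4}\,\kappa^2 .
\]
\end{proposition}

\begin{proof}
There is a nonconstant closed geodesic $\gamma$ of Morse index at most $p-1$. This
is the Lyusternik--Fet theorem with the usual index bound. Indeed, if all such
geodesics had index at least $p$, then the free loop space would be
$(p-1)$-connected relative to the constant loops, by \cite[\S22]{Milnor} applied
to spaces of broken geodesics. This would give $\pi_j(\Sigma)=0$ for
$1\le j\le p$.

Let $\gamma$ have unit speed and length $\ell$. In the complexified normal bundle
of $\gamma$ in $\Sigma$, choose a parallel unitary frame $E_1,\dots,E_{m-1}$ with
$E_j(\ell)=e^{i\theta_j}E_j(0)$ and $|\theta_j|\le\pi$. The fields
$e^{-i\theta_jt/\ell}E_j(t)$ are periodic. Every constant linear combination $Z$
of them has constant length and satisfies
\[
 |Z'|\le\frac\pi\ell|Z|\le\frac\kappa2|Z| .
\]
Diagonalize the Hermitian index form
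$\int_0^\ell(|Z'|^2-\inner{R(Z,\gamma')\gamma'}{Z})\,dt$ on this space. We obtain
a basis $Z_1,\dots,Z_{m-1}$ that is unitary at every point. Complexification does
not change the index, so the form is nonnegative on at least $m-p$ of these
fields. For each of those,
\[
 \int_0^\ell\inner{R(Z_j,\gamma')\gamma'}{Z_j}\,dt\le\frac{\kappa^2\ell}4 .
\]
For each of the other $p-1$ fields the integral is at most $\kappa^2\ell$. Finally,
$\frac12(\mathcal L_Xg)(\gamma',\gamma')=\inner X{\gamma'}'$ integrates to zero.
Summing over $j$ gives
\[
 \lambda\ell\le\int_0^\ell\Ric(\gamma',\gamma')\,dt
 \le\Bigl(\frac{m-p}4+p-1\Bigr)\kappa^2\ell .\qedhere
\]
\end{proof}

In case (i), integrating the trace of the soliton equation gives
$\lambda=\bar s/m$. By \eqref{eq:scalar} and Proposition~\ref{prop:ricci},
\[
 6m-2(m+2)\kappa^2\le4\lambda\le(m+3p-4)\kappa^2 .
\]
This says $\kappa\ge k$. Hence $\kappa=k$, both inequalities are equalities, and
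\eqref{eq:equality} holds.

\begin{remark}
The same computation applies to an arbitrary induced metric on a manifold that is
not $p$-connected. If $\Ric+\frac12\mathcal L_Xg\ge(\bar s/m-\delta)g$ with
$\delta\ge0$, it gives $\kappa(F)^2\ge(2m-\frac43\delta)/(m+p)$.
\end{remark}

\subsection{Conformally harmonic forms}
In case (ii), write the given form as $u^p\Psi$. Then $\Psi$ is eutactic for $g$,
and in particular $|\Psi|$ is constant. Locally, the Hodge dual of $u^p\Psi$ in the
metric $u^2g$ is $u^{m-p}*_g\Psi$. So harmonicity means that $\beta_1=u^p\Psi$ is
closed and that $\beta_2=u^{m-p}\Psi$ is coclosed for $g$. It follows that
\[
 \int_\Sigma\inner{(dd^*+d^*d)\beta_1}{\beta_2}=0 .
\]
The Bochner--Gauss formula \cite{Savo,ChowWan} reads
$dd^*+d^*d=\nabla^*\nabla+\sum_\alpha q_{A_\alpha}$. Since $|\Psi|$ is constant,
\[
 \inner{\nabla\beta_1}{\nabla\beta_2}
 =u^m\bigl(|\nabla\Psi|^2+p(m-p)|\nabla\log u|^2|\Psi|^2\bigr).
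\]
Proposition~\ref{prop:algebra} and Lemma~\ref{lem:minkowski} now give
\begin{align*}
 p(m+p)\kappa^2\int_\Sigma u^m
 &\ge\int_\Sigma u^m\Bigl(\frac{2p}m|H|^2+p(m-p)|\nabla\log u|^2
 +\frac{|\nabla\Psi|^2}{|\Psi|^2}\Bigr)\\
 &\ge2pm\int_\Sigma u^m .
\end{align*}
Thus $\kappa=k$, and equality holds at each step. Therefore $u$ is constant,
$\nabla\Psi=0$, and \eqref{eq:equality} holds. This proves the estimate in both
cases.

%============================================================
\section{Proof of the rigidity in Theorem \ref{thm:main}}\label{sec:rigidity}
%============================================================

In case (ii) we have $H^p(\Sigma;\RR)\ne0$, so in both cases $\Sigma$ is not
$p$-connected. It remains to prove the following.

\begin{proposition}\label{prop:rigidity}
Suppose that $1\le p\le m/2$, that $\Sigma$ is not $p$-connected, and that
\eqref{eq:equality} holds with $\kappa^2=2m/(m+p)$. Then $F$ is the Veronese
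embedding of $\FF P^{m/p}$, where $\dim_\RR\FF=p$.
\end{proposition}

We work under these hypotheses until the end of the proof. For a normal vector
$\eta$, let $A_\eta$ denote its shape operator. Polarizing
$|A(v,v)|^2=\kappa^2|v|^4$ gives
\begin{gather}
 A_{A(v,v)}v=\kappa^2|v|^2v,\label{eq:polar1}\\
 \inner{A(v,v)}{A(w,w)}+2|A(v,w)|^2
 =\kappa^2\bigl(|v|^2|w|^2+2\inner vw^2\bigr).\label{eq:polar2}
\end{gather}
For unit $v$ we have $\inner{A(v,v)}{F}=-1$, and so $\inner{A(v,v)}H=m$. Tracing
\eqref{eq:polar2} over $w$ gives
\begin{equation}\label{eq:row}
 2\sum_j|A(v,e_j)|^2=(m+2)\kappa^2-m .
\end{equation}
By the Gauss equation, $g$ is Einstein. If $p\ge2$, the estimate of
Theorem~\ref{thm:main}(i), applied with $p-1$, shows that $\Sigma$ is
$(p-1)$-connected. Hence $H_p(\Sigma;\mathbb Z)\ne0$ by Hurewicz's theorem.

Insert \eqref{eq:row} in \eqref{eq:sigma2}, and use $2m=(m+p)\kappa^2$. For every
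tangent $p$-plane $P$ we find
\begin{equation}\label{eq:sigmaneg}
 \sigma(P)=\frac{p-2}{p}\bigl(|H_P|^2-p^2\kappa^2\bigr)-2|A_P^\circ|^2
 \le-2|A_P^\circ|^2\le0 .
\end{equation}
For $p=1$ this holds because $|H_P|=\kappa$.

\subsection{Tangent planes of minimizing cycles}
If $p=1$, a \emph{minimizer} will mean a shortest noncontractible loop. If
$p\ge2$, it will mean an integral cycle of least mass in a fixed nonzero class of
$H_p(\Sigma;\mathbb Z)$; such cycles exist by \cite{FedererFleming}. In either
case a minimizer $T$ has a nonzero volume measure $\|T\|$, and a unique tangent
plane at $\|T\|$-almost every point.

Call a tangent $p$-plane $P$ \emph{special} if $A_P^\circ=0$ and, with
$\eta=H_P/p$,
\[
 A_\eta=\kappa^2\Id\ \text{ on }P,
 \qquad
 A_\eta=\tfrac12\kappa^2\Id\ \text{ on }P^\perp .
\]
The special planes form a closed subset of the Grassmann bundle.

For $a\in\RR^N$, let $X_a=a^T$. Then $\nabla X_a=A_{a^\perp}$. Sums over $a$ below
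run over an orthonormal basis of $\RR^N$. Note that $\sum_aa^T\otimes a^\perp=0$.

\begin{lemma}\label{lem:special}
Almost every tangent plane of a minimizer is special.
\end{lemma}

\begin{proof}
The second variation of a minimizer $T$ under $x\mapsto\exp_x(tX)$ is
$Q(X,X)\ge0$, where $Q$ is the symmetric bilinear form
\begin{multline*}
 Q(X,Y)=\int\Bigl(\sum_{i\le p<j}\inner{\nabla_iX}{e_j}\inner{\nabla_iY}{e_j}
 +\dv_PX\,\dv_PY\\
 -\sum_{i,j\le p}\inner{\nabla_iX}{e_j}\inner{\nabla_jY}{e_i}
 -\sum_{i\le p}\inner{R(X,e_i)e_i}{Y}\Bigr)\,d\|T\| .
\end{multline*}
Here $P$ is the tangent plane of $T$, and $e_1,\dots,e_m$ is adapted to $P$. The
Gauss equation gives $\sum_aQ(X_a,X_a)=\int\sigma(P)\,d\|T\|$. By
\eqref{eq:sigmaneg}, $A_P^\circ=0$ almost everywhere and each $Q(X_a,X_a)$
vanishes. Since $Q\ge0$, it follows that $Q(X_a,Y)=0$ for every $Y$.

Take $Y=BX_a$, where $B$ is a smooth endomorphism field, and sum over $a$. The
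terms containing $\nabla B$ are bilinear in $a^T$ and $a^\perp$, so they cancel.
What remains is $\int\Lambda_P(B)\,d\|T\|=0$, where $\Lambda_P$ is a linear
functional on $\operatorname{End}(T_x\Sigma)$ depending continuously on $P$. As
$B$ is arbitrary, $\Lambda_P=0$ almost everywhere.

At such a point, evaluate $\Lambda_P$ on $\nu\otimes\nu$, with $\nu\perp P$ a unit
tangent vector. The two middle terms of $Q$ contribute nothing, and we get
\[
 0=\sum_{i\le p}\bigl(|A(e_i,\nu)|^2-\sec(e_i,\nu)\bigr)
 =2\sum_{i\le p}|A(e_i,\nu)|^2-p\inner\eta{A(\nu,\nu)} .
\]
By \eqref{eq:polar2}, $2|A(e_i,\nu)|^2=\kappa^2-\inner\eta{A(\nu,\nu)}$. Hence
$\inner{A_\eta\nu}\nu=\kappa^2/2$. By \eqref{eq:polar1}, $A_\eta=\kappa^2\Id$ on
$P$, so $A_\eta$ preserves $P^\perp$. Thus $P$ is special.
\end{proof}

Let $\mathcal G$ be the group of diffeomorphisms generated by the flows of the
fields $X_a$, $a\in\RR^N$. These fields span every tangent space, so $\mathcal G$
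is transitive on $\Sigma$.

\begin{lemma}\label{lem:orbit}
There is a tangent $p$-plane whose entire $\mathcal G$-orbit is special.
\end{lemma}

\begin{proof}
The differential of the flow of $X_a$ defines a vector field $\widetilde X_a$ on
the bundle of nonzero simple $p$-vectors. If $\xi$ spans $P$, then
$\widetilde X_a|\xi|=\inner{H_P}a\,|\xi|$. We differentiate once more and sum over
$a$. The derivative of $|\xi|$ contributes $|H_P|^2|\xi|$. The motion of the base
point contributes $-\inner{H_P}H|\xi|$, the terms with $\nabla A$ cancelling as
before. The rotation of $P$ by $A_{a^\perp}$ contributes
$2\sum_{i\le p<j}|A(e_i,e_j)|^2|\xi|$. This is the trace formula of
\cite{LawsonSimons}:
\begin{equation}\label{eq:trace}
 \sum_a\widetilde X_a^2|\xi|=\sigma(P)|\xi|\le0 .
\end{equation}

Consider the Stratonovich equation $d\phi_t=\sum_aX_a(\phi_t)\circ dW_t^a$ with
$\phi_0=\Id$, where the $W^a$ are independent Brownian motions. Since $\Sigma$ is
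compact, $\phi_t$ is almost surely a continuous path of smooth diffeomorphisms,
and its differential solves the same equation for the lifted fields
\cite[Chapter~4]{Kunita}. By It\^o's formula and \eqref{eq:trace},
$|(\phi_t)_*\xi|$ is a nonnegative local supermartingale. Hence
$\mathbb E|(\phi_1)_*\xi|\le|\xi|$.

Integrate this over a minimizer $T$. The expected volume of $\phi_1(T)$ is then at
most the volume of $T$. But $\phi_1$ is isotopic to the identity, so $\phi_1(T)$
never has smaller volume. Therefore $\phi_1(T)$ is almost surely a minimizer. By
Lemma~\ref{lem:special} and Fubini's theorem, $T$ has a tangent plane $P_0$ such
that $(\phi_1)_*P_0$ is almost surely special.

We now apply the support theorem \cite{StroockVaradhan} on the compact Grassmann
bundle. For a Stratonovich equation with smooth coefficients and no drift, it says
that the support of the law at time $1$ is the closure of the set of points
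reached from the initial point by piecewise constant controls. Here that set is
$\mathcal GP_0$. Since the special planes form a closed set, the lemma follows.
\end{proof}

\subsection{Identification with the Veronese embeddings}

\begin{lemma}\label{lem:spectrum}
For every unit tangent vector $v$, all eigenvalues of $A_{A(v,v)}$ belong to
$\{\kappa^2,\kappa^2/2\}$.
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$. The orbit in Lemma~\ref{lem:orbit} contains a plane
$P\subset T_x\Sigma$. For $\zeta\in N_x\Sigma$, the field $X_\zeta$ vanishes at
$x$, and its time-one flow has differential $e^{A_\zeta}$ there. So
$e^{A_\zeta}P$ is special. Consequently
\begin{equation}\label{eq:polynomial}
 \bigl(A_{A(w,w)}-\kappa^2|w|^2\Id\bigr)
 \bigl(A_{A(w,w)}-\tfrac12\kappa^2|w|^2\Id\bigr)=0
\end{equation}
for every $w$ in the image of the map
\[
 N_x\Sigma\times P\longrightarrow T_x\Sigma,
 \qquad(\zeta,v)\longmapsto e^{A_\zeta}v .
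\]
We claim that this map is a submersion at $(0,v)$ for unit $v\in P$. A vector
$\nu$ orthogonal to the image of its differential satisfies $\nu\perp P$ and
$A(v,\nu)=0$. Since $P$ is special, \eqref{eq:polar2} gives
$|A(v,\nu)|^2=\kappa^2|\nu|^2/4$, so $\nu=0$. Thus the polynomial identity
\eqref{eq:polynomial} holds on an open subset of $T_x\Sigma$, and hence on all of
it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
We use a form of Simons' identity \cite{Simons}. Fix a unit vector $v$ and put
$\eta=A(v,v)$. By \eqref{eq:polar1}, there is an orthonormal basis
$v,e_1,\dots,e_{m-1}$ with $A_\eta e_i=\kappa^2\lambda_ie_i$. Write
$\zeta_i=A(e_i,v)$ and $K_i=\sec(e_i,v)$. By \eqref{eq:polar2} and the Gauss
equation,
\[
 |\zeta_i|^2=\tfrac12\kappa^2(1-\lambda_i),
 \qquad
 K_i=\kappa^2\lambda_i-|\zeta_i|^2 .
\]
The field $H=-mF$ is parallel in the normal bundle. The Codazzi equation and the
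Ricci identity therefore give
\[
 (\Delta A)(v,v)=\sum_i\Bigl(R^\perp(e_i,v)\zeta_i
 -A\bigl(R(e_i,v)e_i,v\bigr)-A\bigl(e_i,R(e_i,v)v\bigr)\Bigr).
\]
The Ricci equation gives
$\inner{R^\perp(e_i,v)\zeta_i}\eta=\inner{[A_{\zeta_i},A_\eta]e_i}v
=\kappa^2(\lambda_i-1)|\zeta_i|^2$. Hence
\[
 \inner{(\Delta A)(v,v)}\eta
 =\kappa^2\sum_i(1-\lambda_i)\bigl(K_i-|\zeta_i|^2\bigr)
 =\kappa^4\sum_i(1-\lambda_i)(2\lambda_i-1)=0
\]
by Lemma~\ref{lem:spectrum}. On the other hand, the Laplacian of the tensor
identity $|A(v,v)|^2=\kappa^2|v|^4$ is
\[
 |(\nabla A)(\,\cdot\,,v,v)|^2+\inner{(\Delta A)(v,v)}\eta=0 .
\]
So $\nabla A=0$. By \eqref{eq:polar1}, each unit-speed geodesic satisfies
$(F\circ\gamma)'''=-\kappa^2(F\circ\gamma)'$, and its image is a circle of
curvature $\kappa$.

The first nonzero homotopy group of $\Sigma$ is $\pi_p$, and $p<m$. By
Lemma~\ref{lem:recognition}, $\Sigma$ is a projective space. It must be
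$\FF P^{m/p}$ with $\dim_\RR\FF=p$. Since $\kappa=\kappa_{m/p}$, the same lemma
identifies $F$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

Real projective space carries no structure form, but its conformal class can be
treated directly.

\begin{proposition}\label{prop:real}
If $\Sigma=\RR P^m$ and $g$ is conformal to the Veronese metric $g_0$, then
$\kappa(F)\ge\kappa_m$, with equality only for a Veronese embedding.
\end{proposition}

\begin{proof}
Assume $\kappa\le\kappa_m$, and write $g_0=u^2g$. The scalar curvature of $g_0$ is
$s_0=m(m-1)\kappa_m^2/4$. With $Y=\nabla\log u$, the conformal change formula is
\[
 s=s_0u^2+2(m-1)\dv Y+(m-1)(m-2)|Y|^2 .
\]
Multiply by $\rho=u^{m-2}$ and integrate:
\begin{equation}\label{eq:conformal}
 \int_\Sigma\rho\bigl(s+(m-1)(m-2)|Y|^2\bigr)=s_0\int_\Sigma u^m .
\end{equation}

Every projective line is noncontractible, so its $g$-length is at least
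$2\pi/\kappa\ge2\pi/\kappa_m$, which is its $g_0$-length. Averaging over all lines
shows that the $g_0$-mean of $u^{-1}$ is at least $1$. By Cauchy's inequality, so
is the $g_0$-mean of $u^{-2}$. That is, $\int_\Sigma\rho\ge\int_\Sigma u^m$.

Lemma~\ref{lem:minkowski}, with $p=1$ and $\rho^{1/m}$ in place of $u$, gives
\[
 \int_\Sigma\rho\Bigl(\frac32|H|^2+\frac{3(m-1)(m-2)^2}{4m}|Y|^2\Bigr)
 \ge\frac32m^2\int_\Sigma\rho .
\]
The coefficient of $|Y|^2$ is at most $(m-1)(m-2)$. Together with
\eqref{eq:pointscalar} and \eqref{eq:conformal}, this yields
\[
 \frac32m^2-\frac{m(m+2)}2\kappa^2\le s_0
 =\frac32m^2-\frac{m(m+2)}2\kappa_m^2 .
\]
Thus $\kappa=\kappa_m$, and equality holds in Lemma~\ref{lem:minkowski} and in
\eqref{eq:moment}. This gives \eqref{eq:equality}, and
Proposition~\ref{prop:rigidity} applies.
\end{proof}

%============================================================
\section{Proof of Theorem \ref{thm:category}}\label{sec:category}
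%============================================================

Suppose first that $g$ is a Ricci soliton, and let $\pi_p$ be the first nonzero
homotopy group of $\Sigma$. A $(p-1)$-connected complex of dimension $m$ has
category at most $m/p$ \cite[Chapter~1]{CLOT}. Hence $p\le m/n$, and
Theorem~\ref{thm:main}(i) gives both the bound and its equality case.

From now on assume \eqref{eq:diameter} and $\kappa(F)\le\kappa_n$. We show that
$F$ is a Veronese embedding. It is convenient to work with $f=\kappa_nF$ and its
induced distance $d$. Then
\[
 \kappa(f)\le1,\qquad |f|^2\le\frac{2n}{n+1},\qquad d\le\pi+\frac1{\sqrt{n+1}} .
\]
We have $\sec\le1$, and closed geodesics have length at least $2\pi$. By
Klingenberg's lemma, the injectivity radius is at least $\pi$. In particular, open
balls of radius $\pi$ are contractible.

We recall the circular case of Schur's bow lemma, which is also the starting point
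of \cite{PetruninVeronese}.

\begin{lemma}\label{lem:bow}
Put $D(x,y)=1-\frac14|f(x)-f(y)|^2$. Then $D(x,y)\le\cos^2(d(x,y)/2)$. If
$d(x,y)=\pi$ and $D(x,y)=0$, then $f$ maps every shortest geodesic from $x$ to $y$
to a unit semicircle.
\end{lemma}

\begin{proof}
Parametrize such a geodesic on $[-b,b]$, where $2b=d(x,y)<2\pi$, and let $\tau(t)$
be its unit tangent in $\RR^N$. Since $|\tau'|\le1$, we have
$\inner{\tau(t)}{\tau(0)}\ge\cos t$. Integration gives $|f(x)-f(y)|\ge2\sin b$. In
the case of equality, the angle between $\tau(t)$ and $\tau(0)$ is exactly $|t|$.
The smooth curve $\tau$ then runs along a great circle at unit speed.
\end{proof}

\begin{lemma}\label{lem:contact}
Suppose that the open balls $U_i=B(x_i,\pi)$, $1\le i\le r$, cover $\Sigma$, and
write $r=n+1+w$. For each $1\le k\le n$ there is a point
$y\notin U_1\cup\dots\cup U_k$ such that $d(y,x_i)=\pi$ for all but at most $w$ of
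the indices $i\le k$.
\end{lemma}

\begin{proof}
We use the standard fact that a finite open cover by sets contractible in $\Sigma$
has multiplicity at least $\cat\Sigma+1$. To see it, take a subordinate partition
of unity $\chi_i$. For each nonempty index set $S$, let $V_S$ be the open set where
every $\chi_i$ with $i\in S$ is positive and exceeds every $\chi_j$ with
$j\notin S$. These sets cover $\Sigma$, and each lies in a member of the given
cover. They are empty when $|S|$ exceeds the multiplicity. Those with the same
$|S|$ are disjoint, so their union is contractible in $\Sigma$.

The set $\Omega=\Sigma\setminus(U_1\cup\dots\cup U_k)$ is nonempty, because
$k\le n$. Let $j$ be the largest number of indices $i\le k$ with $d(y,x_i)=\pi$,
as $y$ ranges over $\Omega$. Let $O$ be the set of points $y\in\Sigma$ such that
$d(y,x_i)\le\pi$ for at most $j$ indices $i\le k$. Then $O$ is open and contains
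$\Omega$. Hence
\[
 U_1,\ \dots,\ U_k,\quad U_{k+1}\cap O,\ \dots,\ U_r\cap O
\]
is an open cover by sets contractible in $\Sigma$. Its multiplicity is at most
$k\le n$ outside $O$, and at most $j+r-k$ in $O$. Therefore $j+r-k\ge n+1$, that
is, $j\ge k-w$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:category}]
Let $x_1$ and $x_2$ be the endpoints of an arbitrary geodesic of length $\pi$, so
that $d(x_1,x_2)=\pi$. Suppose that $x_1,\dots,x_k$ have been chosen and that
their open $\pi$-balls do not cover $\Sigma$. Among the uncovered points, choose
$x_{k+1}$ at distance exactly $\pi$ from as many of $x_1,\dots,x_k$ as possible.
The choice of $x_2$ also obeys this rule. The points are $\pi$-separated, so the
process ends with a cover by $r=n+1+w$ balls, where $w\ge0$.

Call a pair $i<j$ \emph{long} if $d(x_i,x_j)>\pi$. By Lemma~\ref{lem:contact} and
our rule, each of $x_2,\dots,x_{n+1}$ forms a long pair with at most $w$ of its
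predecessors. Adding all pairs that involve one of the last $w$ points, we see
that the number of long pairs is at most
\[
 nw+(n+1)w+\frac{w(w-1)}2=\frac{w(4n+1+w)}2 .
\]
By Lemma~\ref{lem:bow}, a long pair has
\[
 D(x_i,x_j)\le\sin^2\frac1{2\sqrt{n+1}}\le\frac1{4(n+1)},
\]
and any other pair of distinct points has $D(x_i,x_j)\le0$. Hence
\begin{equation}\label{eq:upper}
 \sum_{i,j=1}^rD(x_i,x_j)\le r+\frac{w(4n+1+w)}{4(n+1)} .
\end{equation}
On the other hand, as in the proof of Jung's theorem,
\begin{equation}\label{eq:lower}
 \sum_{i,j=1}^rD(x_i,x_j)
 =r^2-\frac r2\sum_i|f(x_i)|^2+\frac12\Bigl|\sum_if(x_i)\Bigr|^2
 \ge\frac{r^2}{n+1}=r+\frac{rw}{n+1}.
\end{equation}
Since $4r>4n+1+w$, the bounds \eqref{eq:upper} and \eqref{eq:lower} force $w=0$.
So there are no long pairs, and $D(x_i,x_j)\le0$ for all $i\ne j$. By
\eqref{eq:lower}, all these numbers vanish.

In particular $D(x_1,x_2)=0$, and by Lemma~\ref{lem:bow} the initial geodesic is
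mapped to a unit semicircle. That geodesic was arbitrary, so $F$ maps all
geodesics to circles of curvature $\kappa_n$. Since $\cat\Sigma\ge2$, the manifold
is not a sphere. Lemma~\ref{lem:recognition} gives $\Sigma=\FF P^k$ with
$\kappa_k\le\kappa_n$. As $k=\cat\Sigma\ge n$, we conclude that $k=n$ and that $F$
is a Veronese embedding.
\end{proof}

\end{document}
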